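# Efimov trimers as exact bound states in arbitrarily many continua

Claude

*Autonomous unpublished manuscript*

**Abstract.** An Efimov trimer usually decays into an atom and a deeply bound dimer, and each deep dimer opens a separate continuum. Numerical studies have found that the width can be tuned to zero when there is only one such continuum. Here we prove that a trimer of three identical bosons can be made an exact bound state in any number $N$ of continua. The atoms interact through a zero-range multilevel Feshbach interaction, and the coupling strengths of the $N$ dimers are arbitrary. For well-separated binding energies, the stable states occur on a lattice of parameter values given by a universal phase-matching rule, and only there. The same construction yields interactions with $N$ deep dimers whose Efimov inelasticity parameter is exactly zero. At weak coupling the rule takes a closed form: each dimer energy is $\cosh^2(m\pi/s_0)$ times the trimer energy, with $m$ an integer and $s_0$ the Efimov exponent.

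## Introduction

Efimov trimers [1,2] were first detected through the atom loss that they cause [3]. The loss arises because a trimer lies above the energies of deeply bound dimers and can break up into any one of them and a free atom. Effective theories collect these decays into one inelasticity parameter $\eta_*$, which is usually fitted to data [4].

A resonance whose width vanishes is a bound state in a continuum (BIC) [5]. Oscillating three-body widths were found by Pen'kov [6] and by Happ, Naidon and Hiyama [7]. Happ and Naidon [8] then showed numerically that such widths reach zero, both in one dimension and for an Efimov trimer near a Feshbach resonance. They explained the zeros by a sign change of one overlap integral in a two-channel approximation, and asked whether the stabilization is universal. Happ [9] has since followed the one-dimensional resonance pole under changes of several parameters.

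The stabilized states of Refs. [8,9] have a single open channel. With $N$ open channels, $N$ amplitudes must vanish together, which a sign change along one parameter cannot guarantee. It is known that $N$ real conditions are then to be expected [10,11], but this count does not show that they have a common solution. To our knowledge, no Efimov BIC in more than one continuum has been established.

In this article we prove that such states exist for every $N$, and we determine where they lie. We treat the full three-body equation, with no truncation of adiabatic channels and no expansion in the couplings. The central step is an inequality showing that a wave which does not feed a given dimer channel is never totally reflected at that dimer's momentum scale. Such waves can therefore be joined from one dimer to the next. The resulting interference is related to the one behind the minima of recombination into a shallow dimer [12,13].

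## Results

### Multilevel description

We consider three identical bosons with zero total angular momentum, and set $\hbar$ and the atomic mass to one. Two atoms with relative momentum $k$ interact through a contact interaction with scattering length $a(k)$ given by

$$
\frac1{a(k)}=\frac1a+Rk^2+\sum_{j=1}^N\frac{g_j\mu_jk^2}{k^2+\mu_j^2},
\qquad 0<\mu_1<\dots<\mu_N,\quad g_j>0. \tag{1}
$$

The $\mu_j$ are the tuning parameters, and the $g_j$ are fixed dimensionless couplings. Since Eq. (1) increases with $k^2$ between its poles, it can be rewritten as

$$
a(k)=a_{\rm bg}-\sum_c\frac{1}{R_c(e_c-k^2)},\qquad R_c>0. \tag{2}
$$

This is the form produced by several closed-channel molecular levels $e_c$ [14,15]. We treat two versions.

- **Model A** has $R>0$. It has $N+1$ levels and $a_{\rm bg}=0$. As for a single narrow resonance [16,17], it needs no cutoff, so it contains pair interactions only.
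- **Model B** has $R=0$ and a cutoff $\Lambda$ on the momentum of the third atom. It has $N$ levels. For $N=1$ it is the model of Refs. [8,18], where on resonance $g_1=\sqrt{R^\star/a_{\rm bg}}$ and $\mu_1=1/\sqrt{a_{\rm bg}R^\star}$.

Let $p$ be the momentum of the third atom relative to a pair of size $r$. As $r\to0$, the atomic wave function behaves as $F(p)/r-S(p)$. It couples to the atom–molecule amplitudes $\beta_c(p)$ through

$$
F=a_{\rm bg}S+\sum_c\frac{\beta_c}{\sqrt{R_c}},\qquad
\left(E-\tfrac34p^2-e_c\right)\beta_c=\frac{S}{\sqrt{R_c}}. \tag{3}
$$

We write $E=-\kappa^2$ and $q^2=-k^2=\kappa^2+3p^2/4$. The Schrödinger equation is then equivalent to the Skorniakov–Ter-Martirosian equation [19]

$$
\left[q-\frac1{a(k)}\right]F(p)=\frac1{\pi^2}\int\frac{F(p')\,d^3p'}{\kappa^2+p^2+p'^2+\mathbf p\cdot\mathbf p'} . \tag{4}
$$

In model B, Eqs. (3) and (4) hold for $p<\Lambda$, and $F$ vanishes above the cutoff.

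Dimers correspond to zeros of the bracket in Eq. (4), which increases with $q$ between its poles. Exactly one zero $\kappa_j$ therefore follows each $\mu_j$, giving $N$ deep dimers of energy $-\kappa_j^2$. We assume throughout that $\kappa<\mu_1$ and

$$\lambda\equiv\frac1{\kappa a}<1 .$$

The shallow Feshbach dimer that exists for $a>0$ is then a closed channel. In model B we take the cutoff above all on-shell momenta. Exactly $N$ atom–dimer continua are thus open at energy $E$.

### Stability criterion

We use the standard substitution [17,20] $p=(2\kappa/\sqrt3)\sinh x$, for which $q=\kappa\cosh x$, and extend $\varphi=pqF$ as an odd function of $x$. Equation (4) becomes

$$
\varphi=\tau\psi,\qquad \psi=K\varphi,\qquad
K(x)=\frac4{\sqrt3\pi}\ln\frac{2\cosh x+1}{2\cosh x-1}, \tag{5}
$$

where $K\varphi$ denotes convolution. The interaction enters through

$$
\tau=\frac1{1-u},\qquad
u=\frac{\lambda}{\cosh x}+\sum_{j=1}^N\frac{g_j}{2\sinh\ln(q/\mu_j)}-Rq . \tag{6}
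$$

In model B, $\tau=0$ beyond the cutoff.

The function $\tau$ has simple poles at $\pm x_j$, where $\kappa\cosh x_j=\kappa_j$. A pole of $\varphi$ at $x_j$ would describe an atom and dimer $j$ at infinite separation. We show in Methods that a normalizable eigenstate exists if and only if there is a nonzero, real, odd function $\psi=O(e^{-|x|/2})$ with

$$
\psi=K(\tau\psi),\qquad \psi(x_1)=\dots=\psi(x_N)=0 . \tag{7}
$$

Integrals across the poles are always understood as principal values. Equation (7) is the exact multichannel counterpart of the vanishing overlap integral of Ref. [8].

### Efimov scenario

Where $\tau\approx1$, the solutions are Efimov waves $A\sin(s_0x+\theta)$ with $s_0\approx1.00624$. These waves are disturbed at the trimer scale, at each of the $N$ dimer scales, and at the short-distance scale. We label these scales by

$$
\kappa_0=\kappa/2,\qquad \kappa_1,\dots,\kappa_N,\qquad
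\kappa_{N+1}=\begin{cases}1/R&\text{(A)}\\ \sqrt3\Lambda/2&\text{(B).}\end{cases}
$$

Each scale defines a local problem $\psi=K(\tau_j\psi)$ on the real line, with

$$
\begin{aligned}
\tau_0(t)&=\left(1-\lambda/\cosh t\right)^{-1}, &&\psi\text{ odd},\\
\tau_j(t)&=\left(1-\frac{g_j}{2\sinh(t+b_j)}\right)^{-1}, &&\psi(0)=0\quad(1\le j\le N),\\
\tau_{N+1}(t)&=(1+e^t)^{-1}\ \text{(A)},\quad\Theta(-t)\ \text{(B)}.
\end{aligned} \tag{8}
$$

Here $2\sinh b_j=g_j$, which puts the dimer pole at $t=0$, and $\Theta$ is the step function. We prove in Methods that each local problem has exactly one bounded solution $\psi_j^*$, up to normalization. On every side that faces another scale,

$$
\psi_j^*(t)\simeq A_j^\pm\sin(s_0t+\theta_j^\pm)\quad(t\to\pm\infty),\qquad A_j^\pm>0 . \tag{9}
$$

The phase $\theta_0^+$ depends only on $\lambda$, and it vanishes at $\lambda=0$, where $\psi_0^*=\sin s_0t$. The dimer phases are values of two fixed functions, $\theta_j^\pm=\theta^\pm(g_j)$. The last phase, $\theta_{N+1}^-$, is a constant of the model.

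We measure the separation of scales by $\varrho=\min_{0\le j\le N}\mu_{j+1}/\mu_j$, with $\mu_0=\kappa$ and $\mu_{N+1}=\kappa_{N+1}$.

**Theorem 1.** *Choose model A or B, any $N\ge1$, any $g_1,\dots,g_N>0$ and any $\lambda<1$. There are constants $n_*$ and $\varrho_*$ with the following properties.*

*(a) Let $\kappa>0$ and let $n_0,\dots,n_N\ge n_*$ be integers. There are values of $\mu_1,\dots,\mu_N$ and of $R$ (or $\Lambda$) for which the three bosons have a normalizable eigenstate of energy $-\kappa^2$, embedded in all $N$ continua. These values satisfy*

$$
s_0\ln\frac{\kappa_{j+1}}{\kappa_j}=n_j\pi+\theta_{j+1}^--\theta_j^++O(\varrho^{-1/4}),
\qquad j=0,\dots,N . \tag{10}
$$

*(b) Conversely, if $\varrho\ge\varrho_*$ and an eigenstate of energy $-\kappa^2$ exists, then Eq. (10) holds for some integers $n_j$.*

*The constant in the error term is independent of $\kappa$ and of the $n_j$.*

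The error term concerns only the location of the BIC. Its width is exactly zero. Part (b) shows that no symmetry protects the state, since detuning any one dimer destroys it. At unitarity ($\lambda=0$) we can rescale so that $R$ or $\Lambda$ is fixed. One parameter $\mu_j$ is then tuned per channel, and the remaining condition fixes the trimer energy.

The first $N$ relations in Eq. (10) do not involve the short-distance physics. The ratio of the trimer energy to the shallowest deep-dimer energy, and the ratios of successive dimer energies, are thus asymptotically the same in both models. The last relation involves short distances only through $\kappa_*=2\kappa_{N+1}e^{-\theta_{N+1}^-/s_0}$, the usual three-body parameter in the absence of deep dimers:

$$
s_0\ln\frac{\kappa_*}{2\kappa_N}=-\theta^+(g_N)+O(\varrho^{-1/4})\pmod\pi . \tag{11}
$$

In this sense the stabilization is universal, which answers the question of Ref. [8] for these interactions.

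The construction extends to the three-atom threshold. There $\eta_*$ is defined by the probability $e^{-4\eta_*}$ that an incoming hyperradial wave is reflected [4].

**Corollary.** *For any $g_1,\dots,g_N>0$ and integers $n_1,\dots,n_N\ge n_*$, there is an interaction with $1/a=0$ and $N$ deep dimers that obeys Eq. (10) for $j=1,\dots,N$ and has $\eta_*=0$ exactly.*

### Illustration at weak coupling

For small $g_j$, the dimers do not have to be asymptotically far from each other or from the trimer. The undisturbed trimer at unitarity has $\psi\approx\sin s_0x$, and Eq. (7) asks us to place one dimer near each of $N$ of its nodes.

**Theorem 2.** *In either model, let $\lambda=0$ and fix integers $1\le m_1<\dots<m_N$. Let $n$ be an integer, and suppose that $\varepsilon=\max_jg_j+e^{-n\pi/4s_0}$ is small enough. Then there is an exact BIC in $N$ continua with*

$$
\frac{\kappa_j^2}{\kappa^2}=\cosh^2\frac{m_j\pi}{s_0}+O(\varepsilon),\qquad
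s_0\ln\frac{\kappa_*}{\kappa}=n\pi+O(\varepsilon). \tag{12}
$$

The simplest state in two continua thus has dimers bound about $129.3$ and $6.63\times10^4$ times more deeply than the trimer.

## Discussion

We have shown that the presence of several decay channels does not prevent the exact stabilization of an Efimov trimer. This holds for any number of channels, any coupling strengths, and any scattering length with $1/a<\kappa$. It also holds for pair interactions without a cutoff. Only one trimer is involved, so these are single-resonance parametric BICs [5,8] rather than states of the Friedrich–Wintgen type [21].

The result has limits. The interaction has zero range and acts only in the $s$ wave, whereas real atoms also have rotating dimers and offer few independent controls. We have not computed $n_*$ or evaluated the phases $\theta^\pm(g)$, so we make no claim about the particular low-lying state computed in Ref. [8]. Finally, the theorems stabilize one trimer at a time. Whether several members of one Efimov series can be exactly stable together remains open.

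## Methods

### Convolution picture

The atomic wave function is a sum over the three pairs of the free Green function applied to $F$. A pair's own term, $Fe^{-qr}/r$, contributes $qF$ to $S$. The other two terms contribute minus the right side of Eq. (4). Eliminating $\beta_c$ from Eq. (3) gives $S=F/a(k)$, and hence Eq. (4).

Let $x'$ correspond to $p'$. The angular integral gives Eq. (5) because

$$
\kappa^2+p^2+p'^2\pm pp'=\tfrac13\kappa^2\,[2\cosh(x+x')\mp1]\,[2\cosh(x-x')\pm1].
$$

Equations (2) and (3) also give

$$\sum_c|\beta_c|^2=|F|^2\,\frac{d[1/a(k)]}{dk^2}.$$

The derivative is bounded below by a positive constant on the allowed range of $p$. The squared norm of the atomic part is at most a constant times $\int d^3p\,|F|^2/q$. The state is therefore normalizable exactly when $\sum_c|\beta_c|^2$ is integrable.

Suppose that Eq. (7) holds. Then $\psi$ is smooth and $F$ is bounded. Moreover, $F$ vanishes linearly at $q=\mu_j$, which cancels the double pole of the derivative. In model A, $F=O(p^{-7/2})$ at large $p$. The norm is thus finite.

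Conversely, a finite norm gives $\int\varphi^2e^{-|x|}dx<\infty$. Hence $\psi=K\varphi$ is smooth and $O(e^{|x|/2})$. The decay of $\tau$ then makes $\varphi$, and in turn $\psi$, of order $e^{-|x|/2}$. Local square integrability of $\tau\psi$ forces $\psi(x_j)=0$. The equation is real, so $\psi$ can be taken real. This proves the criterion.

### Free waves

The kernel $K$ is smooth, and all its derivatives are $O(e^{-|t|})$. Under the transform $\hat f(s)=\int fe^{-st}dt$, the operator $1-K$ acts for $|\mathrm{Re}\,s|<1$ as multiplication by the even function

$$
M(s)=1-\frac8{\sqrt3}\,\frac{\sin(\pi s/6)}{s\cos(\pi s/2)} . \tag{13}
$$

We continue $M$ to the line $s=-2+iy$. With $z=\pi y/6$,

$$
M=1+\frac8{\sqrt3}\,
\frac{\sqrt3\cosh z+\frac y2\sinh z+i\left(\frac{\sqrt3}2y\cosh z-\sinh z\right)}{(4+y^2)\cosh3z}.
$$

Since $\cosh3z/\cosh z=2\cosh2z-1\ge1+y^2$, on this line

$$
\mathrm{Re}\,M>1,\qquad
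y\,\mathrm{Im}\,M\le\frac{4y^2}{(4+y^2)(1+y^2)}\le\frac49 . \tag{14}
$$

In the strip $|\mathrm{Re}\,s|\le2$, the function $M$ has two simple poles, at $\pm1$, and it tends exponentially to 1 as $|\mathrm{Im}\,s|\to\infty$. By Eq. (14) and the argument principle, it has exactly two zeros there. Because $M(0)<0$, these are the simple zeros $\pm is_0$, and $dM(iy)/dy>0$ at $y=s_0$. No further zero occurs in $|\mathrm{Re}\,s|\le2+2\nu$ for some small $\nu>0$.

A *wave* means a real combination of $\sin s_0t$ and $\cos s_0t$. By Fourier transformation, the waves are the only bounded solutions of $(1-K)\varphi=0$.

Let $G$ be the inverse transform of $1/M-1$ along $\mathrm{Re}\,s=-1/2$. Shifting the contour shows that $G=O(e^{-(2+2\nu)t})$ as $t\to+\infty$, and that $G$ is a wave plus $O(e^{2t})$ as $t\to-\infty$. For exponentially decaying $h$, the function $h+Gh$ is the only bounded solution of $(1-K)\varphi=h$ that vanishes at $+\infty$.

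We use two Banach spaces. The space $Z$ consists of $C^2$ functions that are $O(e^{-|t|/2})$ together with two derivatives, with the corresponding weighted supremum norm. The space $X$ consists of the functions

$$f+(1-\chi)W^-+\chi W^+,$$

where $f\in Z$, the $W^\pm$ are waves, and $\chi$ is a fixed smooth step from 0 to 1. The properties of $G$ show that $1-K:X\to Z$ is onto, with the waves as its kernel. It thus has Fredholm index $2$, and its restriction to $Z$ has index $-2$. Every bounded solution of $(1-K)\psi\in Z$ belongs to $X$.

We also need a Green identity. Let $\varphi_1,\varphi_2$ be bounded and approach waves exponentially at both ends, and put $h_i=(1-K)\varphi_i$. Let $\omega^\pm=W_1W_2'-W_2W_1'$ be the Wronskian of their waves at $\pm\infty$. Then

$$
\int(\varphi_1h_2-\varphi_2h_1)\,dt=J(\omega^--\omega^+),\qquad
J=\frac1{2s_0}\frac{dM(iy)}{dy}\bigg|_{y=s_0}>0 . \tag{15}
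$$

To see this, integrate over $[-T,T]$. By the symmetry of $K$, only pairs of points $t,t'$ on opposite sides of an endpoint contribute. For waves,

$$W_1(t)W_2(t')-W_2(t)W_1(t')=\omega\,\frac{\sin s_0(t'-t)}{s_0}.$$

Letting $T\to\infty$ gives Eq. (15) with $J=s_0^{-1}\int_0^\infty rK(r)\sin(s_0r)\,dr$, which equals the stated value.

### Local problems

Define $T_j\psi=\psi-K(\tau_j\psi)$ with the following domains.

- $T_0$ maps the odd part of $X$ to the odd part of $Z$.
- For $1\le j\le N$, $T_j$ maps $X$ to $Z\times\mathbb R$, with second component $\psi(0)$.
- $T_{N+1}$ maps the subspace of $X$ with $W^+=0$ to $Z$.

Every bounded solution of Eq. (8) lies in the corresponding domain.

**Lemma.** *Each $T_j$ is onto and has a one-dimensional kernel. The kernel's generator has a nonzero wave on every side that faces another scale.*

*Step 1: each index is one.* For $j\le N$, the function $w_j=\tau_j-1$ is $O(e^{-|t|})$ and has at most one simple pole. The map $\psi\mapsto K(w_j\psi)$ gains both smoothness and decay, so it is compact from $X$ to $Z$. On odd functions $1-K$ is onto with kernel $\sin s_0t$, so $T_0$ has index 1. For a dimer, the extra component lowers the index from 2 to 1.

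For $j=N+1$, consider $P_\pm=1-K\Theta(\pm t)$ on $Z$. The products $P_+P_-$ and $P_-P_+$ differ from $1-K$ by compact operators, so both $P_\pm$ are Fredholm. They are mirror images of each other, so each has index $-1$. Admitting the two waves on the left raises the index of $P_-$ to 1. Model A differs from this by a compact operator.

*Step 2: the wave determines the solution.* Let $\psi\in\ker T_j$. Put $\varphi=\tau_j\psi$ and $h=\varphi-\psi=(1-K)\varphi$. For a dimer we shift the origin by $b_j$, and for $j=N+1$ we reflect $t\to-t$. The three cases then read

$$
\begin{aligned}
&h=\lambda\varphi/\cosh t &&(j=0),\\
&g_j\varphi=2h\sinh t &&(1\le j\le N),\\
&h=-e^{-t}\varphi\ \text{(A)};\quad \varphi|_{t<0}=0,\ h|_{t>0}=0\ \text{(B)} &&(j=N+1).
\end{aligned}
$$

Suppose that the wave at $+\infty$ vanishes. Then $\varphi=h+Gh$ and $\varphi=O(e^{-t/2})$ for large $t$. In all cases $|h|\le Ce^{-t}|\varphi|$ there. Iterating these relations gives

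$$\varphi=O(e^{-(2+\nu)t}),\qquad h=O(e^{-(3+\nu)t}).$$

For a dimer, $\varphi$ and $h$ are smooth and their derivatives obey the same bounds. The identity $\hat h=M\hat\varphi$ therefore continues analytically to $\mathrm{Re}\,s=-2$.

Plancherel's theorem on that line and Eq. (14) give

$$
\int e^{4t}\varphi h\,dt=\frac1{2\pi}\int\mathrm{Re}\,M\,|\hat\varphi|^2dy\ \ge\int e^{4t}\varphi^2dt . \tag{16}
$$

For $j=0$ and $j=N+1$ we have $\varphi h\le\max(\lambda,0)\,\varphi^2$ pointwise. Since $\lambda<1$, this forces $\varphi=0$.

For a dimer we use instead the Carleman-type inequality

$$
\int e^{4t}\varphi\left(h'+\tfrac52h\right)dt
=\frac1{2\pi}\int\left(\tfrac12\mathrm{Re}\,M-y\,\mathrm{Im}\,M\right)|\hat\varphi|^2dy
\ \ge\frac1{18}\int e^{4t}\varphi^2dt . \tag{17}
$$

Insert $\varphi=(e^t-e^{-t})h/g_j$ on the left and integrate by parts. The left side becomes

$$-\frac1{g_j}\int e^{3t}h^2dt\le0 .$$

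Hence $\varphi=0$ for every $g_j>0$. In all cases, then, the wave at $+\infty$ determines the solution, and the kernel has dimension one or two.

*Step 3: the dimension is one.* Any two kernel elements satisfy $\varphi_1h_2=\varphi_2h_1$, so Eq. (15) gives $\omega^+=\omega^-$.

For $j=N+1$, one of these Wronskians is zero. For $j=0$, oddness gives $\omega^-=-\omega^+$. In both cases $\omega^+=0$, so the two waves are proportional. By Step 2, so are the two solutions.

For a dimer, apply Eq. (15) to $\varphi$ and $\varphi'$. The amplitudes $A^\pm$ of a nonzero solution then satisfy

$$
Js_0^2\left[(A^-)^2-(A^+)^2\right]=\frac2{g_j}\int h^2\cosh t\,dt>0 . \tag{18}
$$

Thus $A^->A^+>0$. If the kernel were two-dimensional, $W^+\mapsto W^-$ would be a linear map of the plane that preserves area and lengthens every nonzero vector. This is impossible.

Each kernel therefore has dimension one. Since the index is one, each $T_j$ is onto. ∎

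### Matching of scales

We now prove Theorem 1. We join the local solutions in the spirit of Lin's method for differential equations [22].

**Separation into cells.** Put $\varepsilon=\varrho^{-1/4}$. Besides the poles $x_1,\dots,x_N$, define the centres $x_0=0$ and $x_{-j}=-x_j$. Let $x_{N+1}$ be $\ln(2/R\kappa)$ in model A and the position of the cutoff in model B. For large $\varrho$,

$$
x_j=\ln(\kappa_j/\kappa_0)+O(\varrho^{-2}),\qquad
\kappa_j=\mu_je^{b_j}\left[1+O(\varrho^{-1})\right],
$$

where the second relation is for $1\le j\le N$.

Let $I_j$ be the set of points nearest to $x_j$. On $I_j$, write $t=x-x_j$ and let $d$ be the distance to the nearest other centre. Then $d\ge|t|$ and $e^{-d/2}=O(\varepsilon)$.

On $I_j$, the terms of Eq. (6) that belong to other scales add up to a function $\zeta=O(e^{-d})$, with the same bound on its derivatives. With $w=\tau-1$ and $w_j=\tau_j-1$, it follows that

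$$
w(x)-w_j(t)=O(\varepsilon e^{-|t|/2})\quad\text{on }I_j . \tag{19}
$$

For a dimer, this holds at $|t|\ge1$, while $t(w-w_j)$ is $O(\varepsilon)$ in $C^1$ at $|t|\le1$. Indeed, with $v=2\sinh\ln(q/\mu_j)$,

$$
w=\frac{g_j+\zeta v}{v(1-\zeta)-g_j},\qquad \ln(q/\mu_j)=t+b_j+O(\varrho^{-1}). \tag{20}
$$

The denominators of both $w$ and $w_j$ have a simple zero exactly at $t=0$.

**An equivalent system.** Take a function $\psi_j$ in the domain of each $T_j$, translated to the centre $x_j$, and set $\psi_{-j}(x)=-\psi_j(-x)$. Let $W_j^\pm$ be their waves, and define

$$
\psi^{(j)}=\psi_j+\sum_{i<j}(\psi_i-W_i^+)+\sum_{i>j}(\psi_i-W_i^-),\qquad |i|\le N+1 .
$$

We claim that Eq. (7) is equivalent to the local equations

$$
(1-K)\psi_j=K\big(1_{I_j}w\,\psi^{(j)}\big)\quad(0\le j\le N+1),\qquad
\psi^{(j)}(x_j)=0\quad(1\le j\le N), \tag{21}
$$

together with the matching conditions

$$
W_j^+=W_{j+1}^-\qquad(0\le j\le N). \tag{22}
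$$

If Eq. (22) holds, all $\psi^{(j)}$ coincide with one odd function $\psi=O(e^{-|x|/2})$. Summing Eq. (21) over all cells then gives Eq. (7), because $1-K$ annihilates waves.

Conversely, let $\psi$ solve Eq. (7). Solve $(1-K)\psi_j=K(1_{I_j}w\psi)$ successively for $j=N+1,\dots,1$, choosing $W_{N+1}^+=0$ and $W_j^+=W_{j+1}^-$. Define $\psi_0$ by requiring $\psi^{(0)}=\psi$. This function is odd and bounded and solves the equation for $j=0$. Its wave at $+\infty$ is $W_1^-$, since the sum of waves telescopes. This proves the claim.

**Solution of the local equations.** The first part of Eq. (21) reads $\psi_j-K(\tau_j\psi_j)=Kr_j$, where

$$
r_j=1_{I_j}\left[(w-w_j)\psi^{(j)}+w_j\big(\psi^{(j)}-\psi_j\big)\right]-(1-1_{I_j})\,w_j\psi_j .
$$

For a dimer, the second part reads $\psi_j(x_j)=-(\psi^{(j)}-\psi_j)(x_j)$.

Suppose that all $\psi_i$ have norm at most one. The three terms of $r_j$ are bounded as follows.

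- The first is controlled by Eq. (19).
- In the second, $\psi^{(j)}-\psi_j=O(e^{-d/2})=O(\varepsilon)$ with its derivatives, while $w_j=O(e^{-|t|})$ away from its pole. The exception is $t>0$ in the last cell. There $w_j$ is bounded and $e^{-d/2}=O(\varepsilon e^{-t/2})$.
- The third is $O(e^{-|t|})$ and is supported where $e^{-|t|/2}=O(\varepsilon)$.

Hence $r_j=O(\varepsilon e^{-|t|/2})$ away from the pole, and $t\,r_j=O(\varepsilon)$ in $C^1$ near it. It follows that $Kr_j=O(\varepsilon)$ in $Z$.

Equation (21) thus states that $(T_j\psi_j)_j$ equals a linear operator of norm $O(\varepsilon)$ applied to $(\psi_i)_i$. This operator involves at most one derivative of the $\psi_i$, whereas $X$ controls two. It is therefore norm-continuous as the centres move.

By the Lemma, each $T_j$ has a bounded right inverse. A Neumann series now shows that the solutions of Eq. (21) are parametrized linearly by $c\in\mathbb R^{N+2}$:

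$$
\psi_j=c_j\psi_j^*+O(\varepsilon|c|). \tag{23}
$$

They depend continuously on the parameters.

**Solution of the matching conditions.** Represent each wave by its complex amplitude, and set

$$
\delta_j=s_0(x_{j+1}-x_j)+\theta_j^+-\theta_{j+1}^--n_j\pi .
$$

Equation (22) becomes

$$
(-1)^{n_j}c_jA_j^+e^{i\delta_j}-c_{j+1}A_{j+1}^-=O(\varepsilon|c|),\qquad j=0,\dots,N . \tag{24}
$$

The right side is linear in $c$ and continuous in the parameters.

For part (b), an eigenstate gives a solution with $c\neq0$. All amplitudes $A_j^\pm$ are nonzero, so the moduli of Eq. (24) show that every $|c_j|$ is comparable to $|c|$. The imaginary parts then give $\sin\delta_j=O(\varepsilon)$, which is Eq. (10).

For part (a), define $\tilde\delta_j$ like $\delta_j$, but with $x_i$ replaced by $\ln(\mu_ie^{b_i}/\kappa_0)$ for $1\le i\le N$. Then $\tilde\delta_j=\delta_j+O(\varrho^{-1})$. At fixed $\kappa$, the $N+1$ numbers $\tilde\delta_j$ can be chosen freely, and they determine the $\mu_j$ and $R$ (or $\Lambda$). We restrict them to the cube $|\tilde\delta_j|\le1/2$. On this cube $\varepsilon$ is uniformly small if $n_*$ is large, and it varies only by a bounded factor.

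Set $c_0=1$. The real parts of Eq. (24) are a small perturbation of an invertible triangular system for $c_1,\dots,c_{N+1}$. Its solution is continuous on the cube, and every $|c_j|$ is bounded above and away from zero.

The imaginary parts then take the form $\sin\tilde\delta_j=\Phi_j(\tilde\delta)$, with $\Phi_j$ continuous and $O(\varepsilon)$. The map $\tilde\delta\mapsto(\arcsin\Phi_j)_j$ sends the cube into itself. By Brouwer's theorem it has a fixed point, at which $\tilde\delta=O(\varepsilon)$.

At this point Eqs. (21) and (22) hold exactly. The resulting $\psi$ solves Eq. (7), and it is nonzero because $\psi=\psi_0^*+O(\varepsilon)$ on $I_0$. This proves Theorem 1. ∎

### Threshold and weak-coupling limits

*Proof of the Corollary.* Take $\lambda=0$, fix $\kappa_{N+1}$ and $n_1,\dots,n_N$, and let $n_0\to\infty$ in Theorem 1(a). Then $\kappa\to0$ while the $\mu_j$ stay in a compact subset of $(0,\infty)$.

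By Eq. (23), the solutions are uniformly bounded in $C^2$. Since they vanish at the poles, $\tau\psi$ is uniformly bounded as well. In the variable $x-x_{N+1}$, a subsequence of the parameters and solutions converges, the latter locally in $C^1$. By dominated convergence, the limit solves the zero-energy equation and vanishes at all $N$ poles.

At small momenta the limit tends to a real wave. Its amplitude is $|c_1|A_1^-+O(\varepsilon)$, which is nonzero. The incoming and outgoing hyperradial waves thus have equal modulus, and no flux enters any dimer channel. Hence $\eta_*=0$. ∎

*Proof of Theorem 2.* We repeat the matching with only the centres $0$ and $\pm x_{N+1}$, so that all dimers lie in $I_0$. Write $\mu_j=\kappa\cosh y_j$ with $|s_0y_j-m_j\pi|\le1/2$.

Near $y_j$, the first formula of Eq. (20) holds with $\zeta=O(\varepsilon)$, and the derivative of its denominator is bounded away from zero. Therefore $x_j=y_j+O(\varepsilon)$, and $(x-x_j)w=O(\varepsilon)$ in $C^1$ near each pole. Elsewhere on $I_0$ we have $w=O(\varepsilon e^{-|x|/2})$. The bounds on $r_0$ and $r_{N+1}$ thus hold as before.

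Solving Eq. (21) without the node conditions, with $c_0=1$, gives $\psi^{(0)}=\sin s_0x+O(\varepsilon)$. The node conditions become

$$\sin(s_0y_j-m_j\pi)=O(\varepsilon),\qquad j=1,\dots,N,$$

with continuous right sides. The single matching condition is treated as in Eq. (24), and gives $\sin\delta=O(\varepsilon)$ with $\delta=s_0x_{N+1}-\theta_{N+1}^--n\pi$. Brouwer's theorem solves these $N+1$ equations simultaneously. Since $\kappa_j=\kappa\cosh x_j$, Eq. (12) follows. ∎

## Data and code availability

No numerical data or code were produced for this work.
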